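\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ram}{\mathfrak r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}{\mathbf r}

\begin{document}

\title{Rational integrals of geodesic flows: sharp dimension bounds and metrics with two fractional-linear integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all degrees of the numerator and the denominator, we find the largest dimension of the space of rational integrals of the geodesic flow on a surface of non-constant curvature. In particular, such a surface has at most 4 independent cubic integrals. It has at most two fractional-linear integrals up to M\"obius transformations, and we list all metrics having two. On manifolds of any dimension, we prove Kruglikov's conjecture that metrics of constant curvature have the largest space of rational integrals, and we show that no other metric reaches this maximum.
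\end{abstract}

\section{Introduction}
A surface of constant curvature has 3 independent integrals linear in momenta and 6 quadratic ones. For other metrics these numbers are at most 1 and 4, the second bound being due to Koenigs \cite{Koe}. For cubic integrals the maximum is 10. Kruglikov \cite{K08} bounded the next value by 7 and conjectured that it is 4. Matveev and Shevchishin \cite{MS} confirmed this for metrics with a Killing field.

For integrals rational in momenta \cite{Koz,AS} the counting problem is nonlinear. Agafonov and Alves \cite{AA} proved that the space of fractional-linear integrals on a surface, if nonempty, has dimension 5 for constant curvature and 3 otherwise. In the second case Kruglikov \cite{Kfl} bounded the number of M\"obius classes by 6, and asked for the true bound and whether it is 1. For holomorphic projective structures that are not flat, Falla Luza and Loray \cite{FL} had shown, in the language of pencils of geodesic foliations, that there are at most two classes, and that the structures with two have functional moduli. This gives the bound 2 for analytic metrics, but does not tell which metrics attain it.

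Let $\RR_{r,s}$ be the space of integrals with numerator of degree $r$ and denominator of degree $s$. Kruglikov \cite{Krat} proved that it is finite-dimensional on a manifold of any dimension, computed it for constant curvature, and conjectured that no metric has a larger one.

Our first main result (Theorem \ref{max}) proves this conjecture and shows that the maximum characterizes constant curvature.

The second (Theorem \ref{gap}) extends the dimension theorem of \cite{AA} to all degrees. Put $n_d=\lfloor (d+2)^2/4\rfloor$ and let $r\ge s$, $r\geq 1$. On a surface of constant curvature $\dim\RR_{r,s}=\binom{r+2}2+\binom{s+2}2-1$. On any other surface
\begin{equation}\label{bound}
\dim \RR_{r,s}\le
\begin{cases}
n_r+n_s-1, & r-s \mbox{ even},\\
n_r+n_{s-1}-1, & r-s \mbox{ odd},\ s\ge1,\\
n_{r-1}, & r \mbox{ odd},\ s=0.
\end{cases}
\end{equation}
All these bounds are attained by the single metric $(1+x^{-2})(dx^2+dy^2)$. For $r=s=1$ we recover the numbers 5 and 3. For $s=0$ we get the sharp bound $(\lfloor r/2\rfloor+1)^2$ for polynomial integrals of degree $r$, which settles the conjecture on cubic integrals.

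The third (Theorem \ref{two}) gives explicit normal forms for all metrics of non-constant curvature with two classes of fractional-linear integrals. Among the metrics with at least one class, they are exactly those with a Killing field.

The proofs use the algebraic variety whose function field consists of all rational integrals of homogeneity zero. Finite generation of this field comes from a counting argument in the manner of Siegel and Andreotti \cite{An}. A related algebraic dependence for polynomial integrals was found by Matveev \cite{M25}. For surfaces the construction is an algebraic version of the duality between projective structures and neighborhoods of rational curves \cite{Hi,FL}. The double cover of a quadric that underlies our extremal case appears as an example in \cite{FL}.

Throughout, $S$ is a coordinate ball of dimension $m\ge2$ with a smooth Riemannian metric $g$. Analyticity is not assumed.

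\section{Rational integrals of geodesic flow}
We write integrals in coordinates $x$ and velocities $\xi$, and regard $g$ as a quadratic function on $TS$. Let $\G$ be the geodesic vector field. A {\it form} is a homogeneous polynomial in $\xi$. A form $P$ with smooth complex coefficients is a {\it Darboux polynomial}, or relative Killing tensor, if
\begin{equation}\label{darboux}
\G P=\ell P
\end{equation}
for a smooth linear form $\ell$, the {\it cofactor}. Put
$$N_d=\frac{(m+d-1)!\,(m+d)!}{(m-1)!\,m!\,d!\,(d+1)!}.$$
This is the number of independent polynomial integrals of degree $d$ of the flat metric. Equation (\ref{darboux}) has the symbol of the Killing equation, which gives the following known fact (see \cite[Theorem 1]{Krat} and its proof).

\begin{lemma}\label{finite}
Let $\deg P=d$. Differentiation of (\ref{darboux}) expresses all derivatives of the coefficients of $P$ linearly through $N_d$ of them, of orders at most $d$. The coefficients of these expressions are differential polynomials in $\ell$ and the Christoffel symbols.
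\end{lemma}
In particular, a nonzero Darboux polynomial has a nonzero Taylor series at every point of $S$.

\begin{definition}
A rational integral of type $(r,s)$ is a quotient $P/Q$ of nonzero Darboux polynomials of degrees $r,s$ with a common cofactor. The set of such quotients with real $P,Q$ is denoted by $\RR_{r,s}$.
\end{definition}
Every integral $P/Q$ with $P,Q$ coprime at each point is of this kind, since $Q\,\G P=P\,\G Q$. The set $\RR_{r,0}$ consists of the nonzero polynomial integrals of degree $r$.

Let $V,V'$ be finite-dimensional vector spaces of real rational integrals. The quotients $F/F'$, where $[F:F']$ runs over an algebraic subset of dimension $n$ in $\PP(V\oplus V')$, form an {\it algebraic family} with $n$ parameters. We define $\dim\RR_{r,s}$ as the least $n$ such that finitely many families with at most $n$ parameters cover $\RR_{r,s}$. Coincidence of members of two families is an algebraic condition on the parameters. Hence a generically injective family with $n$ parameters inside $\RR_{r,s}$ gives $\dim\RR_{r,s}\ge n$.

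The complex rational integrals of all types $(d,d)$, together with $0$, form a field $\M$. Fix a point $o\in S$ as the origin, and let $k$ be the algebraic closure of the fraction field of $\C[[x]]$. The partial derivatives extend to $k$, and their field of constants is $\C$. Let $\PP=\PP^{m-1}_k$, with affine coordinates $p_i=\xi_i/\xi_1$. Taylor expansion at $o$ gives an embedding
$$\M\subset k(p).$$
An element of $k$ annihilated by $\G$ is constant, so $\M\cap k=\C$. Each rational integral $I$, as a quotient of forms over $k$, has a divisor $\dv I=(I)_0-(I)_\infty$ on $\PP$. For an effective divisor $D$ on $\PP$ consider the complex vector space
$$L(D)=\{a\in\M^*:\ \dv a+D\ge0\}\cup\{0\}.$$

We use the Wronskian criterion \cite[Chapter II]{Kol}: elements, or tuples of elements, of a differential field are linearly independent over the constants if and only if their infinite jets are linearly independent over the field. By Lemma \ref{finite}, equation (\ref{darboux}) with $\ell$ defined over $k$ therefore has at most $N_d$ solutions of degree $d$ over $k$ that are independent over $\C$.

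\section{The field of integrals}
Let $\dd$ denote the differential with respect to all the variables $x,p$.

\begin{lemma}\label{siegel}
The field $\M$ is finitely generated over $\C$. It has a transcendence basis $u_1,\dots,u_t$ with $\dd u_1\wedge\dots\wedge\dd u_t\ne0$. Each $w\in\M$ of type $(e,e)$ satisfies a nontrivial polynomial relation with $u_1,\dots,u_t$ whose degree is bounded in terms of $e$.
\end{lemma}
{\it Proof:} Take a maximal set $u_1,\dots,u_t\in\M$ with differentials independent over $k(p)$. These elements are algebraically independent. The set of $w\in k(p)$ for which $\dd w$ has the form $\sum(\partial_iw)\,\dd u_i$ contains $\M$. By Cartan's lemma, the operators $\partial_i$ so defined preserve this set and commute.

Let $V\subset\M$ be a vector space of integrals $P/Q$ of type $(d,d)$ with fixed $Q$. By Lemma \ref{finite}, all derivatives of $w\in V$ in $x,p$ are linear combinations of those of order at most $2d$, with coefficients independent of $w$. These in turn are combinations of $\partial^\alpha w$, $|\alpha|\le2d$. By the Wronskian criterion, $\dim V\le\binom{2d+t}t$.

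Write the $u_i$ with a common denominator of degree $b\geq1$, and put $n=(2b)^t$. Let $w_0,\dots,w_n\in\M$ have a common denominator of degree $e$. The products $u^\alpha w_i$ with $|\alpha|\le j$ have one of degree $jb+e$. They are linearly dependent as soon as
$$(n+1)\binom{j+t}t>\binom{2jb+2e+t}t,$$
which holds for all $j\ge j_0(e)$. Thus $[\M:\C(u)]\le n$. Taking $w_i=w^i$ gives the last claim.
\hfill $\Box$\\

Let $X$ be a smooth complex projective variety with $\C(X)=\M$. The embedding $\M\subset k(p)$ defines a rational map $f:\PP\dashrightarrow X_k$, whose image lies in no proper subvariety defined over $\C$. The map is regular in codimension one, so divisors of $X$ pull back to $\PP$, and $f^*\dv_Xw=\dv w$.

For a prime divisor $z$ of $\PP$, let $\nu_z$ be the order of vanishing along $z$. The {\it center} of $z$ is the smallest subvariety of $X$, defined over $\C$, that contains $f(z)$. We call $z$ {\it exceptional} if its center has codimension at least 2.

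\begin{lemma}\label{alb}
We have $H^1(X,\mathcal O_X)=0$, and only finitely many $z$ are exceptional.
\end{lemma}
{\it Proof:} A rational map from $\PP$ to an abelian variety is constant. Hence the function field of the Albanese image of $X$ lies in $\M\cap k=\C$, and the Albanese variety is trivial.

Cover $X$ by finitely many open sets, each with a nowhere vanishing $t$-form $\omega$. Written in $\dd x,\dd p$, the form $\omega$ is nonzero by Lemma \ref{siegel}. Let $z$ be exceptional, with affine equation $G(p)=0$ and with center meeting the given open set. At the generic point of the center, $\omega$ is a unit times $\dd a_1\wedge\dots\wedge\dd a_t$, where the $a_i$ are regular and $a_1,a_2$ vanish on the center. Modulo $G$, both $\dd a_1$ and $\dd a_2$ are multiples of $\dd G$. So all coefficients of $\omega$ vanish on $z$, which leaves finitely many possibilities.
\hfill $\Box$\\

\begin{proposition}\label{families}
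There are finitely many $I_j\in\RR_{r,s}$ such that every $I\in\RR_{r,s}$ can be written, for some $j$, as
$$I=I_j\,a/a',\qquad a\in L((I_j)_0),\quad a'\in L((I_j)_\infty),$$
with real $a,a'$. Consequently
\begin{equation}\label{count}
\dim\RR_{r,s}\le\max_j\big(\dim L((I_j)_0)+\dim L((I_j)_\infty)-1\big).
\end{equation}
\end{proposition}
{\it Proof:} Fix $I_*\in\RR_{r,s}$. For $I\in\RR_{r,s}$ the quotient $w=I/I_*$ has type $(r+s,r+s)$. The case $t=0$ is now clear, so let $t>0$. Let $A,A'$ be the divisors of zeros and poles of $w$ on $X$.

By Lemma \ref{siegel} there is a relation $\sum_{i\le n}c_i(u)w^i=0$ with $c_n\ne0$ and $\deg c_i\le e$, where $e$ does not depend on $I$. Choose an effective divisor $B$ bounding the poles of all $u_i$. Comparing the orders of the terms along a pole of $w$ gives $A'\le\dv_Xc_n(u)+eB$. So $A\sim A'$ has bounded degree in a projective embedding of $X$. Effective divisors of bounded degree form finitely many algebraic families. Since $H^1(X,\mathcal O_X)=0$, the divisors $A$ lie in finitely many linear equivalence classes.

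We have $\dv I=f^*A-f^*A'+\dv I_*$, and every common component of $f^*A$ and $f^*A'$ is exceptional. Therefore $(I)_0-f^*A$ is supported on a fixed finite set of prime divisors. Its coefficients are bounded, since $\deg(I)_0\le r$ and $\deg f^*A$ depends only on the class of $A$.

Thus the pair formed by the class of $A$ and the divisor $(I)_0-f^*A$ takes finitely many values. Choose one $I_j$ for each value. If $I$ has the same pair as $I_j$, then $(I)_0-(I_j)_0=\dv a$ for some $a\in\M$, and $a'=aI_j/I$ has divisor $(I)_\infty-(I_j)_\infty$. As $I$ and $I_j$ are real, $\bar a$ has the same divisor as $a$. Hence a constant multiple of $a$ is real.
\hfill $\Box$\\

Inversion exchanges $r$ and $s$, so from now on $r\ge s$ and $r\ge1$.

\begin{theorem}\label{max}
For every metric $\dim\RR_{r,s}\le N_r+N_s-1$. Equality holds if and only if the sectional curvature is constant.
\end{theorem}
{\it Proof:} Write $I_j=P/Q$ in lowest terms over $k$. Then $P$ satisfies (\ref{darboux}) with some $\ell$ over $k$, and so do all the forms $aP$ with $a\in L((I_j)_0)$. Hence $\dim L((I_j)_0)\le N_{\deg P}\le N_r$. The same argument applies to $Q$, and (\ref{count}) gives the inequality. For constant curvature it is attained by quotients of polynomial integrals \cite{Krat}.

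Suppose that equality holds. The case $m=2$ follows from Theorem \ref{gap} below, so let $m\ge3$. For some $\ell$, equation (\ref{darboux}) has $N_r$ solutions of degree $r$ over $k$ that are independent over $\C$. Apply the differential homomorphism
$$k\to k[[y]],\qquad h\mapsto\sum_\alpha(\partial_x^\alpha h)\,y^\alpha/\alpha!.$$
By the Wronskian criterion we get $N_r$ power series solutions independent over $k$. Pass to formal normal coordinates $y$, and multiply all solutions by a common unit so that $\ell$ vanishes on the radial field. With $\sigma=y\wedge\xi$, the equation becomes
$$\xi\cdot\partial_yP=\tfrac23\,\big(R_\sigma\xi+O(y^2)\big)\cdot\partial_\xi P+\big(F(\sigma)+O(y^2)\big)P.$$
Here $F$ is linear, and $R_\sigma=R(y,\xi)$ is the curvature operator with coefficients in $k$.

The lowest terms in $y$ of the solutions satisfy $\xi\cdot\partial_yP=0$. This flat equation has exactly $N_r$ independent solutions, so each of its homogeneous solutions occurs as a lowest term. Take the lowest term $\varphi(\sigma)^r$, where $\varphi$ is any nonzero linear function of bivectors, and let $P_2$ be the term of degree $r+2$ in $y$. Then
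$$\xi\cdot\partial_yP_2=\varphi(\sigma)^{r-1}\,\varphi\big(\tfrac{2r}3\,y\wedge R_\sigma\xi+F(\sigma)\sigma\big).$$
Let $SL_2$ act on the pair $(y,\xi)$, and project this identity to the invariants. The left side goes to zero, because $\xi\cdot\partial_y$ is a generator of the action. The projection is linear over polynomials in $\sigma$, and sends $y_i\xi_j$ to $\frac12(y_i\xi_j-y_j\xi_i)$. Since $\varphi$ is arbitrary,
$$\tfrac r3\,(y\wedge R_\sigma\xi+R_\sigma y\wedge\xi)+F(\sigma)\,y\wedge\xi=0 .$$
Exterior multiplication by $\xi$ gives $y\wedge\xi\wedge R(y,\xi)\xi=0$.

This identity holds for the Taylor series of the curvature, and in particular at $o$. So $g(R(y,\xi)\xi,\zeta)=0$ for all orthonormal triples at $o$, which means that the sectional curvature at $o$ does not depend on the plane. The point $o$ is arbitrary, and Schur's theorem finishes the proof.
\hfill $\Box$\\

\section{The algebraic surface of integrals}
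From now on $m=2$. We write $g=\Lambda(x,y)(\xi^2+\eta^2)$ and $p=\eta/\xi$. The gaussian curvature $K$ is assumed non-constant, and $o$ is chosen with $dK(o)\ne0$.

\begin{lemma}\label{kill}
Any two linear forms over $k$ annihilated by $\G$ are linearly dependent over $\C$.
\end{lemma}
{\it Proof:} It is a differential consequence of the Killing equations that a Killing field annihilates $K$. Since $(K_x,K_y)\ne0$ in $k^2$, the two forms are proportional over $k$. The factor is annihilated by $\G$, so it is constant.
\hfill $\Box$\\

For $u\in\M$ put $u'=(\xi u_\eta-\eta u_\xi)/g=u_p/(\Lambda\xi^2)$. The structure equations of the unit tangent bundle show that the derivative of an integral along the fibers satisfies the Jacobi equation, $\G^2u'=-Kg\,u'$. Hence for $u,v\in\M$ the Wronskian
\begin{equation}\label{W}
W(u,v)=u'\,\G v'-v'\,\G u'=\frac{u_yv_p-u_pv_y}{\Lambda^2\xi^3}
\end{equation}
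is an integral of homogeneity $-3$. If $Q$ is a common denominator of $u,v$, then $Q^4W$ is a smooth form. So $W$ is zero or a rational integral, and
$$W^2g^3\in\M.$$
As $W$ is a skew-symmetric biderivation, we can put $W(\omega)=wW(u,v)$ for a rational 2-form $\omega=w\,du\wedge dv$ on $X$.

\begin{lemma}\label{birat}
If $u,v\in\M$ are algebraically independent, then $k(u,v)=k(p)$ and $W(u,v)\ne0$.
\end{lemma}
{\it Proof:} Let $G(u,v)=0$ be the irreducible relation over $k$, with one coefficient equal to 1. Applying $\G$ gives $G_x(u,v)+pG_y(u,v)=0$, where the subscripts denote differentiation of the coefficients.

Suppose that $G_y(u,v)=0$. Then $G$ divides both $G_x$ and $G_y$. By the normalization these polynomials vanish, so $G$ has complex coefficients, a contradiction. Thus $p=-G_x/G_y\in k(u,v)$. Moreover $G_uu_p+G_vv_p=0$ and $G_uu_y+G_vv_y=-G_y\ne0$, while $u_p\neq 0$. This gives $W\ne0$.
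\hfill $\Box$\\

Since $\G$ annihilates $\M$, we have $t\le2$. If $t=1$, then $X=\PP^1$ by Lemma \ref{alb}. In the rest of this section $t=2$. By Lemma \ref{birat}, $f$ is the normalization of a curve $C\subset X_k$. Let $\delta\ge0$ be the arithmetic genus of $C$. If the center of a point $z\in\PP$ is a curve $E$, then $\nu_z=e_z\operatorname{ord}_E$ on $\M$ for an integer $e_z\ge1$. If the center is $X$, put $e_z=1$.

\begin{proposition}\label{model}
The surface $X$ is rational, and can be chosen so that no point of $\PP$ is exceptional. Then $e_z\in\{1,2\}$ for all $z$, and $e_z=1$ at the two zeros of $g$. The points with $e_z=2$ form a finite divisor $\ram$, and
\begin{equation}\label{adj}
\dv W(\omega)=f^*\dv_X\omega+\ram,\qquad C^2=1+\deg\ram+2\delta.
\end{equation}
\end{proposition}
{\it Proof:} The divisor $\dv W(\omega)-f^*\dv_X\omega$ does not depend on $\omega\neq0$; denote it by $\ram$. Its multiplicity at $z$ is $\nu_z(W(a,b))$, where $a,b$ are local coordinates at the generic point of the center. Exchanging $x$ and $y$ if necessary, we may assume that $z\in k$ is a finite value of $p$. Then (\ref{W}) shows that $\ram\ge0$.

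Taking degrees gives $K_X\cdot C=-3-\deg\ram$, and adjunction gives the formula for $C^2$. In particular $C^2\ge1$ for every choice of $X$. So $C$ is nef with $K_X\cdot C<0$, and all plurigenera vanish. By Lemma \ref{alb} and Castelnuovo's criterion, $X$ is rational. The center of an exceptional point is a complex point of $X$ lying on $C$. Blowing it up decreases $C^2$, so after finitely many steps no exceptional point remains.

If the center of $z$ is $X$, then $\nu_z$ vanishes on $\M^*$. Hence $2\nu_z(W(a,b))+3\nu_z(g)=0$, and $\nu_z(W(a,b))=0$.

Let the center be a curve $E=\{a=0\}$, with $b$ non-constant on $E$. Put $\tau=p-z$ and $e=e_z$, and expand
$$a=a_0\tau^e+\dots,\qquad b=b_0+b_1\tau+\dots,\qquad a_0\ne0,\quad b_0\in k\setminus\C.$$
The equation $\G a=0$ forces $\G\tau$ to vanish at $z$. Then $\G b=0$ gives $(b_0)_x+z(b_0)_y=0$, and therefore $(b_0)_y\ne0$. Now
$$a_yb_p-a_pb_y=-e\,a_0\,(b_0)_y\,\tau^{e-1}+O(\tau^e),$$
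so $\ram$ has multiplicity $e-1$ at $z$. Finally, $W^2g^3\in\M$ implies that $e$ divides $2(e-1)+3\nu_z(g)$. For $\nu_z(g)=0$ this means $e\mid2$, and for $\nu_z(g)=1$ it means $e=1$.
\hfill $\Box$\\

We keep this choice of $X$. Since $X$ is rational, $C$ is linearly equivalent to a divisor $H$ defined over $\C$.

\begin{proposition}\label{quadric}
We have $C^2\ge2$. If $C^2=2$, one can take $X=\PP^1\times\PP^1$ with $C$ of bidegree $(1,1)$. In suitable affine coordinates $u,v$ on the factors,
\begin{equation}\label{rel}
W(u,v)^2g^3=(u-v)\,\Phi(u,v)^3,
\end{equation}
where $\Phi\neq0$ is a polynomial of degree at most one in each variable.
\end{proposition}
{\it Proof:} Let $C^2\le2$. Then $\delta=0$ and $C\simeq\PP^1_k$. The sequence
$$0\to\mathcal O\to\mathcal O(C)\to\mathcal O_C(C)\to0$$
shows that $|H|$ has no base points and has dimension $C^2+1$. So it maps $X$ birationally onto a surface $Y$, which is a plane if $C^2=1$ and an irreducible quadric if $C^2=2$. Only curves disjoint from $C$ are contracted. Thus we may regard $C$ as a hyperplane section of $Y_k$ containing no complex point.

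If $C^2=1$, then $\ram=0$ and $f=[P_0:P_1:P_2]$ with linear forms $P_i$ over $k$. By (\ref{adj}), the divisor of $W(P_1/P_0,P_2/P_0)$ is $-3\dv P_0$. After a common rescaling of the $P_i$ this integral equals $P_0^{-3}$. Then $\G$ annihilates all $P_i$, contrary to Lemma \ref{kill}.

Let $C^2=2$, so that $\ram$ is one point $z$. The divisor
$$\Delta=\dv_Y\big(W(\omega)^2g^3\big)-2\dv_Y\omega\sim4H$$
does not depend on $\omega$, and $f^*\Delta=2z+3\dv g$. Every irreducible complex curve of $Y$ meets $C$, and different curves meet it at different points. By Proposition \ref{model} it follows that
$$\Delta=\Gamma+3\Pi,\qquad f^*\Gamma=2z,\qquad f^*\Pi=\dv g,$$
where $\Gamma$ is the center of $z$ and $\Pi$ is effective. The irreducible curve $\Gamma$ has degree 2, so it is a smooth plane section. Then $3\Pi\sim3H$. The class group of $Y$ has no torsion, so $\Pi$ is also a plane section.

Write $f=[F_0:F_1:F_2:F_3]$ with quadratic forms over $k$, scaled so that the linear equation of $\Pi$ takes the value $g$. Then $F_i/g\in\M$, and $\G F_i=0$. Suppose that $Y$ is the cone $F_0F_2=F_1^2$. Since $C$ misses the vertex, $F_0$ and $F_2$ are coprime. Hence they are squares of independent linear forms, again contrary to Lemma \ref{kill}.

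So $Y=\PP^1\times\PP^1$. Choose coordinates in which $\Gamma$ is the diagonal. For $\omega=du\wedge dv$, the equality $\Delta=\Gamma+3\Pi$ becomes (\ref{rel}).
\hfill $\Box$\\

\section{Dimension of the space of integrals}
Write $a_+=\max(a,0)$, and observe that
$$n_d=\sum_{j\ge0}(d+1-2j)_+=(\lceil d/2\rceil+1)(\lfloor d/2\rfloor+1).$$

\begin{lemma}\label{dimL}
Let $D$ be an effective divisor of degree at most $d$ on $\PP$.
\begin{enumerate}
\item We have $\dim L(D)\le n_d$. If $t\le1$, then $\dim L(D)\le d+1$.
\item If $t=2$, $\delta>0$ and $d\ge1$, then $\dim L(D)\le n_{d-1}$.
\item If $d\ge2$ and $\dim L(D)=n_d$, then $t=2$ and $C^2=2$. Moreover $L(D)=H^0(\PP^1\times\PP^1,A)$, where $A$ has bidegree $(d_1,d_2)$ with $d_1,d_2\ge1$ and $d_1+d_2=d$.
\end{enumerate}
\end{lemma}
{\it Proof:} The case $t=0$ is trivial. Let $V\ni1$ be a finite-dimensional subspace of $L(D)$, and let $A$ be the least divisor on $X$ with $V\subset H^0(X,A)$. There are no exceptional points, so $f^*A\le D$, and $H^0(X,A)\subset L(D)$. For $t=1$ we get $\dim V\le\deg A+1\le d+1$. For $t=2$, filter the sections on $X_k$ by their order along $C$:
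\begin{equation}\label{filt}
\dim V\le\sum_{j\ge0}h^0\big(C,(A-jC)|_C\big)\le\sum_{j\ge0}(A\cdot C+1-jC^2)_+ .
\end{equation}
Since $A\cdot C\le d$ and $C^2\ge2$, the first claim follows.

If $\delta>0$, then $C^2\ge3$, so the term with index $j\ge1$ is at most $(d-2j)_+$. Also $h^0(C,A|_C)\le d$. Otherwise all sections of the very ample bundle $\mathcal O_\PP(d)$ would descend to $C$, and $C$ would be smooth. This proves the second claim.

For $d\ge2$ we have $n_d>d+1$, so equality requires $t=2$. The terms $j=0,1$ of (\ref{filt}) force $A\cdot C=d$ and $C^2=2$. Finally, $(d_1+1)(d_2+1)>d+1$ gives $d_1,d_2\ge1$.
\hfill $\Box$\\

\noindent{\bf Example.} On $x>0$ consider the Darboux--Koenigs metric and the functions
\begin{equation}\label{example}
g=\Big(1+\frac1{x^2}\Big)(dx^2+dy^2),\qquad I_\pm=y-\frac{(1+x^2)\,\eta}{x\xi\pm\eta}.
\end{equation}
The curvature is $K=-(1+3x^2)/(1+x^2)^3$, and $\kappa=(1+x^{-2})\eta$ is a linear integral. Along a generic geodesic $x=x(y)$ the quantity
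$$\gamma=\frac{g-\kappa^2}{\kappa^2}=\frac{(xx_y)^2-1}{1+x^2}$$
is constant. Differentiation gives $(xx_y)_y=\gamma$, so $I_\pm=y-(xx_y\mp1)/\gamma$ are constant too. These two integrals are functionally independent, because $I_+-I_-=2/\gamma$ and translation in $y$ shifts both.

\begin{theorem}\label{gap}
On a surface of non-constant curvature the bounds (\ref{bound}) hold for all $r\ge s\geq0$, $r\ge1$. For the metric (\ref{example}) all of them are equalities.
\end{theorem}
{\it Proof:} For even $r-s$ apply (\ref{count}) and Lemma \ref{dimL}. Let $r-s$ be odd. Since $n_d-n_{d-1}=\lfloor d/2\rfloor+1$, for $s\ge1$ we have $n_{r-1}+n_s\le n_r+n_{s-1}$. So it suffices to lower one of the two indices by one.

Let $t=2$ and $\ram=0$. Then $\delta>0$ by (\ref{adj}) and Proposition \ref{quadric}, so $\dim L((I_j)_0)\le n_{r-1}$.

Let $t=2$ and $z\in\ram$. At $z$ all elements of $\M^*$ have even order, $W(\omega)$ has odd order, and $g$ has order zero. Since $I_jW(\omega)g^{(3-r+s)/2}\in\M$, the order of $I_j$ at $z$ is odd. Thus one of the divisors $D=(I_j)_0$, $(I_j)_\infty$ contains $z$ with odd multiplicity, and $L(D)=L(D-z)$. For $s=0$ it must be the first one. Lemma \ref{dimL} now gives the bound.

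If $t\le1$, then $\dim\RR_{r,s}\le r+s+1$. This implies (\ref{bound}) except for $(r,s)=(1,0)$, which is covered by Lemma \ref{kill}.

For the metric (\ref{example}) put $Q_\pm=x^{-2}\sqrt{1+x^2}\,(x\xi\pm\eta)$ and $P_\pm=I_\pm Q_\pm$. The product $Q_+Q_-=g-\kappa^2$ is an integral, so the pairs $(P_\pm,Q_\pm)$ have opposite cofactors $\pm\ell$. Let $V_d$ consist of the polynomials homogeneous of degree $\lceil d/2\rceil$ in $P_+,Q_+$ and of degree $\lfloor d/2\rfloor$ in $P_-,Q_-$. Its dimension is $n_d$, and its cofactor is $0$ for even $d$ and $\ell$ for odd $d$. In the three cases of (\ref{bound}), take the numerator and the denominator from
$$(V_r,V_s),\qquad (V_r,\kappa V_{s-1}),\qquad(\kappa V_{r-1},V_0),$$
respectively. These families are generically injective, because $I_\pm$ are independent and two generic polynomials in them are coprime.
\hfill $\Box$\\

For cubic integrals one more value can be excluded.

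\begin{proposition}\label{cubic}
For any metric on a surface, near every point of a dense open set the dimension of the space of cubic integrals belongs to $\{0,1,2,4,10\}$.
\end{proposition}
{\it Proof:} By Lemma \ref{finite}, cubic integrals satisfy a closed linear system on 10 unknowns. The rank $\rho$ of the set of all its compatibility conditions is locally constant on a dense open set. There, by the Frobenius theorem, the local solution space has dimension $10-\rho$, and the solutions over $k$ form a space of dimension at most $10-\rho$. In view of Theorem \ref{gap}, it remains to show that if $dK(o)\ne0$, then three independent cubic integrals yield four over $k$.

Let $F$ be one of the three, so that $\dim L(\dv F)\ge3$. Take $A$ as in the proof of Lemma \ref{dimL}, for $V=L(\dv F)$.

If $t=1$, then $\deg A\ge2$ and $\deg f^*A\le3$. So $\M=\C(u)$ with $u$ of degree one in $p$. The element $F^2/g^3$ has odd order at both zeros of $g$, so the values of $u$ there lie in $\PP^1(\C)$. We may take them to be $0$ and $\infty$. Then $gu$ and $g/u$ are squares of independent linear forms, contrary to Lemma \ref{kill}. Hence $t=2$.

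If $C^2=2$, then $\dv\big((u-v)/W(u,v)\big)=\ram+(u)_\infty+(v)_\infty$. Multiplying this integral by $1,u,v,uv$ gives four cubic forms.

Let $C^2\ge3$. The order of $F$ is odd at each point of $\ram$, so $A\cdot C\le3-\deg\ram$. Also $A\cdot C\ge2$ by (\ref{filt}). If $A\cdot C=2$, then Lemma \ref{dimL} for $D=f^*A$ gives $\delta=0$, and (\ref{adj}) gives $C^2\le2$, a contradiction. Therefore $A\cdot C=3$, $\ram=0$ and $C^2=1+2\delta$.

If $\delta\ge2$, then $(A-C)\cdot C<0$, so the sections of $A$ restrict injectively to $C$. Their base points are isolated complex points, hence lie off $C$. They map $C$ birationally onto a curve of degree 3, which forces $\delta\le1$. Thus $\delta=1$ and $C^2=3$.

Restriction to $C$ now gives $h^0(H)=4$ and $h^0(K_X+H)=1$. The divisor $B\in|K_X+H|$ has $B\cdot C=0$, so $f^*B=0$. For every $w$ in the 4-dimensional space $H^0(X,B-\dv_X\omega)$, the integral $w/W(\omega)$ has no poles on $\PP$. It is therefore a cubic form over $k$.
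\hfill $\Box$\\

\section{Metrics with two fractional-linear integrals}
A {\it fractional-linear integral} is an integral $P/Q$ with linear forms $P,Q$ independent at each point. Two real ones are in the same {\it class} if they differ by an element of $PGL_2(\R)$. We normalize the determinant of the pair $P,Q$ to be $\pm\sqrt{\det g}$. Then $(P/Q)'=\pm Q^{-2}$, and the cofactor depends only on the class.

\begin{lemma}\label{mu}
Let normalized, possibly complex, fractional-linear integrals $u=P_1/Q_1$, $v=P_2/Q_2$ satisfy (\ref{rel}) on a disc, with $W\not\equiv0$. Let $\ell_1,\ell_2$ be their cofactors and $\beta=\ell_1-\ell_2$. Then $\beta\neq0$ on a dense set, and there is a nowhere vanishing function $\mu$ with
$$Q_1Q_2\,\Phi(u,v)=\mu g,\qquad P_1Q_2-P_2Q_1=4\mu^{-3}\beta^2.$$
The form $\beta/\mu^2$ is a linear integral, and $P_1P_2/\mu$, $P_1Q_2/\mu$, $Q_1P_2/\mu$, $Q_1Q_2/\mu$ are linearly independent quadratic integrals.
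\end{lemma}
{\it Proof:} By (\ref{W}), $W=\pm2\beta/(Q_1Q_2)^2$. So $\beta$ is a nonzero Darboux polynomial, and is nonzero on a dense set. Put $T=P_1Q_2-P_2Q_1$ and $\Psi=Q_1Q_2\Phi(u,v)$. These are quadratic forms, and (\ref{rel}) reads
$$4\beta^2g^3=T\Psi^3.$$
At a point where $\beta\ne0$, each linear factor of $\Psi$ must divide $g$, and it cannot be repeated. So $\Psi=\mu g$ there, and by density everywhere. Since $\G\mu=(\ell_1+\ell_2)\mu$, the function $\mu$ has no zeros and the four quadratic forms are integrals. They are independent because $W\not\equiv0$. Finally, $\beta/\mu^2=\pm g^2W/(2\Phi^2)$.
\hfill $\Box$\\

\begin{theorem}\label{two}
A germ of a smooth metric of non-constant curvature on a surface has at most two classes of fractional-linear integrals. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] there are two classes;
\item[(b)] there are a fractional-linear integral and a nonzero Killing field;
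\item[(c)] in some local coordinates $\br=(x,y)$, with $\theta=x\,dy-y\,dx$,
\begin{equation}\label{normal}
g=\frac q{(\det q)^2},\qquad q=M(d\br,d\br)+\big(\varepsilon-M(\br,\br)\big)\theta^2,
\end{equation}
where $M$ is a constant symmetric bilinear form and $\varepsilon\in\R$.
\end{enumerate}
Wherever $q$ is positive definite, (\ref{normal}) is a metric of non-constant curvature. Its geodesics satisfy $y''=(y-xy')^3$, and its two classes are those of
\begin{equation}\label{pair}
\frac{\xi\pm x(x\eta-y\xi)}{\eta\pm y(x\eta-y\xi)}.
\end{equation}
\end{theorem}
{\it Proof:} Let $S$ be a disc on which the finitely many integrals under consideration are defined, and choose $o\in S$ with $dK(o)\ne0$. If $I_1,I_2$ are in different classes, then $1,I_1,I_2,I_1I_2$ are independent elements of $L((I_1)_\infty+(I_2)_\infty)$. By Lemma \ref{dimL} with $d=2$, we have $C^2=2$ and can take $X=\PP^1\times\PP^1$. The polar divisor on $X$ of a fractional-linear integral meets $C$ once, so it is a line of one of the rulings. Hence each such integral is a M\"obius function of $I_1$ or of $I_2$, and there is no third class.

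(a)$\Rightarrow$(b). In the coordinates $I_1,I_2$, the divisor $\Gamma+3\Pi$ is given by the real polynomial $W(I_1,I_2)^2g^3$. So $\Gamma$ is the graph of a real M\"obius transformation. After changing $I_2$ within its class, (\ref{rel}) holds with $u=I_1$, $v=I_2$ and real $\Phi$. Lemma \ref{mu} gives a Killing field.

(a)$\Rightarrow$(c). In the notation of Lemma \ref{mu}, put $\ba=(P_1,Q_1)$ and $\bb=(P_2,Q_2)$, and let $\wedge$ denote the determinant in $\R^2$. Then $\bb=U\ba$ for a matrix function $U$ with $\det U=\pm1$. The quadratic form $\ba\wedge U\ba=4\mu^{-3}\beta^2$ has zero discriminant, that is, $(\operatorname{tr}U)^2=4\det U$. So $\det U=1$. Changing the sign of $\bb$ and interchanging $u,v$ if necessary, we get $\operatorname{tr}U=2$ and $\mu>0$.

Put $h=\sqrt{\mu^3/8}$ and $\lambda=\beta/(2h)$. Then
$$\ba\wedge\bb=2\lambda^2,\qquad \G\lambda=\tfrac12(\ell_1+\ell_2)\lambda .$$
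Define a smooth map $\br:S\to\R^2$ by $\lambda=\br\wedge\ba$. The matrix $U$ is determined by its trace and by the form $\ba\wedge U\ba$, which gives $\ba-\bb=2\lambda\br$. Applying $\G$, and writing $\dot\br=\G\br$, we obtain $2\lambda\dot\br=\frac12\beta(\ba+\bb)$. Hence
$$\dot\br=h\big(\ba-(\br\wedge\ba)\br\big).$$
The linear map $\ba\mapsto\ba-(\br\wedge\ba)\br$ has determinant one. So $\br$ is a local coordinate system, in which $\det g=h^{-4}$. In these coordinates $\theta=\br\wedge\dot\br=h\lambda$, and
$$h\ba=\dot\br+\theta\br,\qquad h\bb=\dot\br-\theta\br.$$
By Lemma \ref{mu}, $q=h^2\mu g$ is a constant bilinear form evaluated on these two vectors. Splitting this form into symmetric and skew parts gives the expression for $q$ in (\ref{normal}). Further, $\det q=\mu^2$, so $g=8q/(\det q)^2$. It remains to replace $q$ by $q/2$.

(c)$\Rightarrow$(a). Consider the symmetric affine connection with geodesic equation $\ddot\br=\theta^2\br$. It preserves $dx\wedge dy$, and along its geodesics
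$$\dot\theta=0,\qquad (\dot\br\pm\theta\br)^{\textstyle\cdot}=\pm\theta\,(\dot\br\pm\theta\br).$$
So $q$ and the functions (\ref{pair}) are its integrals. We use Liouville's metrizability criterion (see \cite{BMM}): if a symmetric connection preserving $dx\wedge dy$ has a nondegenerate quadratic integral $q$, then its unparametrized geodesics are those of $q/(\det q)^2$. Thus (\ref{pair}) are integrals of $g$. They are in different classes, since the unimodular matrix relating them is not constant. The geodesics satisfy $y''=(y-xy')^3$. This equation is nowhere linearizable (see \cite{FL}), so the curvature is not constant.

(b)$\Rightarrow$(a). Let $I$ be the integral and $\ell$ its normalized cofactor. There are finitely many classes, so the Killing flow preserves $\ell$. The germ has an isometric reflection $\sigma$ preserving the orbits of the flow. It is $y\mapsto-y$ for $g=dx^2+G(x)dy^2$, and a reflection of normal coordinates at a zero of the Killing field. The ratio of $d\ell$ to the area form is constant on the orbits, so $\sigma^*d\ell=-d\ell$.

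If $\sigma^*I$ were in the class of $I$, we would have $\sigma^*\ell=\ell$ and hence $d\ell=0$. Then $I$ would be a quotient of two linear integrals, contrary to Lemma \ref{kill}.
\hfill $\Box$\\

The same lemma restricts the extremal metrics in higher degrees.

\begin{proposition}
Let $K$ be non-constant and $\dim\RR_{d,d}=2n_d-1$ for some $d\ge2$. Then near every point of a dense open set the metric has four independent quadratic integrals.
\end{proposition}
{\it Proof:} In one of the families of Proposition \ref{families}, both spaces have dimension $n_d$ and a Zariski dense set of members belongs to $\RR_{d,d}$. By Lemma \ref{dimL}, this family consists of quotients of polynomials of bidegree $(d_1,d_2)$ in the integrals $u,v$ of (\ref{rel}).

Over a dense open subset of $S$, the restrictions of $u,v$ to the tangent planes are defined and non-constant. On such a plane a generic member of the family has degree $d_1\deg u+d_2\deg v$ in $p$, and on nearby planes it has at least this degree. So this number is at most $d=d_1+d_2$, and $\deg u=\deg v=1$. Now Lemma \ref{mu} applies.
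\hfill $\Box$\\

\section{Concluding remarks}
A metric of \cite{AS}, built from Bessel functions, has exactly one class of fractional-linear integrals \cite{Kfl}. So for non-constant curvature the possible numbers of classes are precisely 0, 1 and 2. This answers Question Q1 of \cite{Kfl}. Theorem 3 of the arXiv version of that paper asserts that a surface of revolution of non-constant curvature has no fractional-linear integral. The metric (\ref{example}) is a counterexample to this assertion.

By \cite{AA}, a geodesic Nakai 4-web consists of four level foliations of a fractional-linear integral. Hence for non-constant curvature all such webs come from at most two pencils of foliations, and from at most one unless the metric is (\ref{normal}). The linear action of $SL_2(\R)$ on $\br$ preserves the geodesics of (\ref{normal}), so a second class always brings three projective vector fields. This bears on the question raised at the end of \cite{AA}.

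The proof of the inequality in Theorem \ref{max} uses only the connection, so it is valid in every signature. For $m\ge3$ we have not determined the largest dimension of $\RR_{r,s}$ among metrics of non-constant curvature.

\begin{thebibliography}{99}
\bibitem{AA} S.I. Agafonov, T.G.P. Alves, Fractional-linear integrals of geodesic flows on surfaces and Nakai's geodesic 4-webs, Adv. Geom. (2024); arXiv:2306.17540.
\bibitem{AS} S. Agapov, V. Shubin, Rational integrals of 2-dimensional geodesic flows: new examples, J. Geom. Phys. 170 (2021), 104389.
\bibitem{An} A. Andreotti, Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves, Bull. Soc. Math. France 91 (1963), 1--38.
\bibitem{BMM} R.L. Bryant, G. Manno, V.S. Matveev, A solution of a problem of Sophus Lie: normal forms of two-dimensional metrics admitting two projective vector fields, Math. Ann. 340 (2008), 437--463.
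\bibitem{FL} M. Falla Luza, F. Loray, Projective structures, neighborhoods of rational curves and Painlev\'e equations, arXiv:1707.07868.
\bibitem{Hi} N.J. Hitchin, Complex manifolds and Einstein's equations, Lecture Notes in Math. 970, Springer, 1982, 73--99.
\bibitem{Koe} G. Koenigs, Sur les g\'eod\'esiques \`a int\'egrales quadratiques, Note II in: G. Darboux, Le\c cons sur la th\'eorie g\'en\'erale des surfaces IV, 1896.
\bibitem{Kol} E.R. Kolchin, Differential Algebra and Algebraic Groups, Academic Press, 1973.
\bibitem{Koz} V.V. Kozlov, On rational integrals of geodesic flows, Regul. Chaotic Dyn. 19 (2014), 601--606.
\bibitem{K08} B. Kruglikov, Invariant characterization of Liouville metrics and polynomial integrals, J. Geom. Phys. 58 (2008), 979--995.
\bibitem{Kfl} B. Kruglikov, On fractional-linear integrals of geodesics on surfaces, arXiv:2412.04907.
\bibitem{Krat} B. Kruglikov, Rational first integrals and relative Killing tensors, arXiv:2412.04151.
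\bibitem{M25} V.S. Matveev, Real-analyticity of 2-dimensional superintegrable metrics and solution of two Bolsinov--Kozlov--Fomenko conjectures, arXiv:2501.18485.
\bibitem{MS} V.S. Matveev, V.V. Shevchishin, Two-dimensional superintegrable metrics with one linear and one cubic integral, J. Geom. Phys. 61 (2011); arXiv:1010.4699.
\end{thebibliography}

\end{document}
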